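\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fB}{{\mathfrak{B}}}
\newcommand{\fC}{{\mathfrak{C}}}
\newcommand{\fD}{{\mathfrak{D}}}
\newcommand{\fP}{{\mathfrak{P}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\rT}{{\mathrm{T}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ad}{Ad}

\title[Exposed faces of positive maps]{Rank conditions for exposed faces of cones of positive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

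\begin{document}
\begin{abstract}
Let $\fP_r$ be the cone of $r$-positive maps from $\fB(\bC^m)$ into $\fB(\bC^n)$. Marciniak proved that the maps $X\mapsto AXA^*$ and $X\mapsto AX^\rT A^*$ generate exposed rays of $\fP_1$. We show that the completely positive maps with Kraus operators in a $k$-dimensional space $E$ form an exposed face of $\fP_r$ whenever $k<r(r+3)/2$, a bound which is optimal, and also whenever all non-zero elements of $E$ have rank at least $k/r$. For $r=1$ we obtain exposed faces containing maps of both of Marciniak's types, and we find the exact range of $k$ for generic $E$, except for fifteen pairs $m\leq n$.
\end{abstract}
\maketitle

\section{Introduction}
We first fix the notation. Let $C$ be a closed convex cone in a finite dimensional real space. A subcone $G\subset C$ is a {\em face} if $x,y\in C$ and $x+y\in G$ imply $x,y\in G$. It is an {\em exposed face} if it is the zero set in $C$ of a linear functional which is non-negative on $C$.

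Let $\cK=\bC^m$ and $\cH=\bC^n$, where $m,n\geq 2$. We equip $\cM=\fB(\cK,\cH)$ with the inner product $\langle Y,Z\rangle=\Tr(Y^*Z)$, and we write $P_E$ for the orthogonal projection onto a subspace $E\subset\cM$. For $A\in\cM$ put $\Ad_A(X)=AXA^*$. Transposition is denoted by $\rT$ and entrywise conjugation by a bar. The cone of $r$-positive maps from $\fB(\cK)$ into $\fB(\cH)$ is denoted by $\fP_r$, and $\fP=\fP_1$.

The Choi isomorphism $\psi\mapsto W_\psi$ identifies Hermiticity preserving maps with selfadjoint operators on $\cM$. We normalize it so that $\Ad_A$ corresponds to the operator $Z\mapsto\langle A,Z\rangle A$, and we put $q_\psi(Z)=\langle Z,W_\psi(Z)\rangle$. Then
$$q_\psi(\xi\eta^*)=\langle\xi,\psi(\eta\eta^*)\xi\rangle,\qquad \xi\in\cH,\ \eta\in\cK,$$
and $\psi\in\fP_r$ if and only if $q_\psi(Z)\geq0$ whenever $\rank Z\leq r$ (see \cite{EK00}). The following description of exposed faces is well known.

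\begin{lemma}\label{l:bidual}
For $G\subset\fP_r$ let $G''$ consist of those $\psi\in\fP_r$ for which $q_\psi$ vanishes at every common zero of rank at most $r$ of the forms $q_\phi$, $\phi\in G$. Then $G''$ is the smallest exposed face of $\fP_r$ containing $G$.
\end{lemma}
\begin{proof}
Consider the functionals $\psi\mapsto q_\psi(Z)$ given by these common zeros. Finitely many of them span the others, and the sum of these exposes $G''$. Conversely, by the bipolar theorem any functional which is non-negative on $\fP_r$ has the form $\psi\mapsto\sum_iq_\psi(Z_i)$ with $\rank Z_i\leq r$. If it vanishes on $G$, then each $Z_i$ is a common zero, so it vanishes on $G''$.
\end{proof}

For subspaces $E,F\subset\cM$ define
$$\fC(E)=\Big\{\sum_i\Ad_{A_i}:\,A_i\in E\Big\},\qquad
\fD(E,F)=\{\phi_1+\phi_2\circ\rT:\,\phi_1\in\fC(E),\ \phi_2\in\fC(F)\}.$$
Thus $\psi\in\fC(E)$ if and only if $W_\psi\geq0$ and $\ran W_\psi\subset E$. The cones $\fC(E)$ are the faces of the cone of completely positive maps \cite{Kye97}, and every face of the cone of decomposable maps has the form $\fD(E,F)$ \cite{Kye05}. For $E\neq\{0\}$ we let $\mu(E)$ be the least rank of a non-zero element of $E$. A property of subspaces (or pairs of subspaces) of given dimensions is {\em generic} if it holds on an open set of full measure.

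Yopp and Hill \cite{YH05} showed that $\Ad_A$ and $\Ad_A\circ\rT$ are extremal in $\fP$, and that they are exposed if $A$ has rank one or full rank. Marciniak \cite{Mar13} removed the assumption on the rank. His theorem says that
\begin{equation}\label{e:mar}
\fD(E,F)\mbox{ is an exposed face of $\fP$ if }\dim E+\dim F=1.
\end{equation}
Two further proofs were given by Kye \cite{Kye23}. One of them uses a method of Woronowicz, which also underlies the spanning criterion of Chru\'sci\'nski and Sarbicki \cite{CS12}.

The closest work on larger spaces is that of Choi and Kye \cite{CK11}. Building on \cite{ATL11}, they determined for $m=2$ when $\fC(E)$ is an exposed face of the cone of decomposable maps. This cone equals $\fP$ only for $n\leq3$ \cite{Wor76}, and they explicitly left aside the question of when $\fC(E)$ is a face of $\fP$. For $m=n=2$ all faces of $\fP$ are known \cite{BK02}. Recently Kiem and Kye \cite{KK26} described the supporting hyperplanes of $\fP_r$ which contain $\fC(E)$, in terms of the operators of rank at most $r$ in $E^\bot$.

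Our purpose is to extend (\ref{e:mar}) from rays to faces of higher dimension, for arbitrary $m$ and $n$, and to the cones $\fP_r$. The proofs do not use (\ref{e:mar}). As in Woronowicz's method, they start from the first order conditions at the zeros of $q_\psi$. We then polarize these conditions along irreducible families of zeros.

\section{Main results}
The first theorem concerns completely positive maps. For $r=k=1$ either of its two conditions gives (\ref{e:mar}), since $\psi\mapsto\psi\circ\rT$ is a linear automorphism of $\fP$.

\begin{theorem}\label{t:cp}
Let $r\geq1$ and let $E\subset\cM$ have dimension $k\geq1$. Then $\fC(E)$ is an exposed face of $\fP_r$ in each of the following cases:
\begin{enumerate}
\item[(i)] $k<r(r+3)/2$;
\item[(ii)] $k\leq r\mu(E)$.
\end{enumerate}
If $r<\min\{m,n\}$, then there is a space $E$ of dimension $r(r+3)/2$ for which $\fC(E)$ is not an exposed face of $\fP_r$.
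\end{theorem}

For example, if a sum of $2$-positive maps is completely positive with at most four Kraus operators, then every summand is completely positive. The restriction $r<\min\{m,n\}$ in the last assertion is necessary, because otherwise $\fP_r$ is the cone of completely positive maps.

The second theorem allows both types of maps in the same face.

\begin{theorem}\label{t:dec}
Let $E,F\subset\cM$ have dimensions $k$ and $l$, where $k+l\geq1$. Then $\fD(E,F)$ is an exposed face of $\fP$, of dimension $k^2+l^2$, in each of the following cases:
\begin{enumerate}
\item[(i)] every non-zero element of $E\cup F$ has rank greater than $k+l$;
\item[(ii)] $k+l\leq m+n-3$ and the pair $(E,F)$ is generic.
\end{enumerate}
If $k+l\geq m+n-1$ and $(E,F)$ is generic, then $\fD(E,F)$ contains an interior point of $\fP$.
\end{theorem}

In (i) one cannot allow rank $k+l$. Indeed, take $m=n=2$, $E=\bC1$ and $F=\bC J$ with $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The two dimensional cone $\fD(E,F)$ contains the map $X\mapsto X+JX^\rT J^*=\Tr(X)1$, which is an interior point of $\fP$.

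The third theorem deals with the remaining dimension $m+n-2$ when $F=\{0\}$. Passing to adjoint maps, we may assume that $m\leq n$.

\begin{theorem}\label{t:gen}
Let $m\leq n$ and let $E\subset\cM$ be a generic subspace of dimension $k\geq1$.
\begin{enumerate}
\item[(i)] Assume that $m=2$, or that $(m,n)$ is $(3,3)$ or $(3,4)$. Then $\fC(E)$ is an exposed face of $\fP$ if and only if $k\leq m+n-3$.
\item[(ii)] Assume that $m\geq6$, or $m=5$ and $n\geq6$, or $m=4$ and $n\geq8$, or $m=3$ and $n\geq15$. Then $\fC(E)$ is an exposed face of $\fP$ if and only if $k\leq m+n-2$.
\end{enumerate}
\end{theorem}

For the fifteen pairs $m\leq n$ not listed here, the single value $k=m+n-2$ remains undecided. We also do not treat generic pairs $(E,F)$ with $k+l=m+n-2$ and $k,l\geq1$.

The proofs rest on four lemmas. We shall repeatedly use the {\em identity principle}: if $\sigma$ is an antiholomorphic involution of a connected complex manifold, then a holomorphic function which vanishes on a non-empty open part of the fixed point set of $\sigma$ vanishes identically. It holds because near a fixed point $\sigma$ is complex conjugation in suitable coordinates.

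\begin{lemma}\label{l:polar}
Let $\psi\in\fP_r$ and let $Y\subset\cM$ be an irreducible algebraic set of operators of rank at most $r$ on which $q_\psi$ vanishes. Then
$$W_\psi(Z)Z'^*=0\quad\mbox{and}\quad Z'^*W_\psi(Z)=0\qquad\mbox{for all }Z,Z'\in Y.$$
\end{lemma}
\begin{proof}
Let $Z\in Y$, $P\in\fB(\cH)$ and $Q\in\fB(\cK)$. The functions $q_\psi(Z+tPZ)$ and $q_\psi(Z+tZQ)$ of $t\in\bC$ are non-negative and vanish at $0$. Hence $\langle PZ,W_\psi(Z)\rangle=\langle ZQ,W_\psi(Z)\rangle=0$. Since $P$ and $Q$ are arbitrary, this is the assertion for $Z'=Z$.

The smooth points of $Y$ form a connected complex manifold $Y_0$, dense in $Y$. The two expressions in the statement are holomorphic in $Z$ and antiholomorphic in $Z'$. It remains to apply the identity principle to the flip on the product of $Y_0$ with its conjugate manifold.
\end{proof}

\begin{lemma}\label{l:finish}
Let $\psi\in\fP_r$. Assume that $W_\psi$ vanishes on $E^\bot$ and that $\{P_EZ:\,\rank Z\leq r\}$ contains a neighbourhood of $0$ in $E$. Then $\psi\in\fC(E)$.
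\end{lemma}
\begin{proof}
By selfadjointness $W_\psi=P_EW_\psi P_E$, so $q_\psi(P_EZ)=q_\psi(Z)$. Thus $q_\psi$ is non-negative near $0$ in $E$, and $W_\psi\geq0$.
\end{proof}

For subspaces $U\subset\cH$ and $V\subset\cK$ put
$$\cM(U,V)=\{Z\in\cM:\,\ran Z\subset U,\ \ran Z^*\subset V\}.$$
We identify this space with $\fB(V,U)$. The next lemma is known; see Meshulam \cite{Mes89} and de Seguins Pazzis \cite{dSP11}, where its relation to spaces spanned by operators of low rank also appears. It follows from Gerstenhaber's theorem \cite{Ger58}, which states that a linear space of nilpotent complex $p\times p$ matrices has dimension at most $p(p-1)/2$.

\begin{lemma}\label{l:affine}
Let $\cA\subset\cM$ be an affine subspace and let $Z_0\in\cA$ have the least rank $p$ among the elements of $\cA$. Put $U=\ran Z_0$ and $V=\ran Z_0^*$. Then
$$\dim\big(\cA\cap\cM(U,V)\big)\leq p(p-1)/2,$$
and $\cA$ has codimension at least $p(p+1)/2$ in $\cM$.
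\end{lemma}
\begin{proof}
Write $\cA\cap\cM(U,V)=Z_0+L$ with $L$ linear. All elements of $Z_0+L$ are invertible as operators from $V$ to $U$. Hence the elements of $Z_0^{-1}L$ have no non-zero eigenvalues, and $\dim L\leq p(p-1)/2$. The codimension of $\cA$ is at least $p^2-\dim L$.
\end{proof}

In the last lemma $\Pi=\bP^{m-1}\times\bP^{m-1}\times\bP^{n-1}\times\bP^{n-1}$, with homogeneous coordinates $(x,x',y,y')$.

\begin{lemma}\label{l:koszul}
Let $1\leq s\leq m+n-3$. Let $h_1,\ldots,h_{2s}$ be bilinear forms, each in one of the variables $x,x'$ and one of the variables $y,y'$, such that each of the four variables occurs in exactly $s$ of them. Assume that their common zero set $S\subset\Pi$ is non-empty and that $dh_1,\ldots,dh_{2s}$ are independent at each point of $S$. Then $S$ is a connected manifold. Moreover, if $e\in\{0,1\}^4$ and $e_1+e_2=e_3+e_4>0$, then every form of multidegree $e$ vanishing on $S$ belongs to the ideal $(h_1,\ldots,h_{2s})$.
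\end{lemma}
\begin{proof}
The set $S$ is smooth, and its ideal sheaf $\cI$ has the Koszul resolution
$$0\to K_{2s}\to\cdots\to K_1\to\cI\to0,\qquad K_i=\bigoplus_{|I|=i}\cO_\Pi(-d_I),$$
where $d_I$ is the sum of the multidegrees of the forms with indices in $I$. Let $e$ be either as in the statement or $0$, and put $\varepsilon=1$ or $\varepsilon=0$ respectively. We claim that
\begin{equation}\label{e:van}
H^j(\Pi,K_i(e))=0\qquad\mbox{if }j=i-\varepsilon\geq1.
\end{equation}

Suppose that $H^j(\Pi,\cO_\Pi(a))\neq0$, where $a=e-d_I$ and $|I|=i$. By the K\"unneth formula, each negative entry of $a$ is at most $-2$, and $j$ is the sum of the dimensions of the factors of $\Pi$ at which $a$ is negative. Since $j\geq1$, some entry is at most $-2$. All entries are at most $1$ and $a_1+a_2=a_3+a_4$, so both of these sums are negative. Therefore $j\geq m+n-2>s$. If all four entries are negative, then $j=2(m+n-2)>2s\geq i$, which is impossible. If some entry is non-negative, then $I$ involves at most $\varepsilon$ of the $s$ forms containing the corresponding variable. Then $i\leq s+\varepsilon$ and $j\leq s$, which is again impossible. This proves (\ref{e:van}).

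Now split the resolution into short exact sequences. For $e=0$, (\ref{e:van}) gives $H^1(\Pi,\cI)=0$. Hence $H^0(S,\cO_S)=\bC$, and $S$ is connected. For $e\neq0$, it shows that $H^0(\Pi,K_1(e))\to H^0(\Pi,\cI(e))$ is surjective, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cp}]
Let $\psi\in\fC(E)''$ and $W=W_\psi$. Thus $\psi\in\fP_r$, and $q_\psi$ vanishes on all operators of rank at most $r$ in $E^\bot$. By Lemma \ref{l:bidual}, exposedness means that every such $\psi$ belongs to $\fC(E)$.

{\em Case} (i). The assumption reads $k+1<(r+1)(r+2)/2$. By Lemma \ref{l:affine}, every translate of $E^\bot$ contains an operator of rank at most $r$. In view of Lemma \ref{l:finish}, it is enough to show that $W$ vanishes on $E^\bot$.

Suppose that it does not. Then for some $\xi\in\cH$ and $\eta\in\cK$ the set
$$\cA=\{Z\in E^\bot:\,\langle\xi\eta^*,W(Z)\rangle=1\}$$
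is an affine subspace of codimension $k+1$. Take $Z_0,p,U,V$ as in Lemma \ref{l:affine} and put $B=W(Z_0)$, so that $\langle\xi,B\eta\rangle=1$. That lemma gives $p\leq r$, and hence $q_\psi(Z_0)=0$. If $p<r$, then $q_\psi(Z_0+t\xi\eta^*)\geq0$ for all $t\in\bC$, which forces $\langle\xi,B\eta\rangle=0$. So $p=r$.

By Lemma \ref{l:polar} for $Y=\{Z_0\}$ we have $\ran B\perp U$ and $BV=\{0\}$. Thus $\xi\notin U$ and $\eta\notin V$, and the spaces $U'=U+\bC\xi$ and $V'=V+\bC\eta$ have dimension $r+1$. Inside $\cA\cap\cM(U',V')$ the operators of rank at most $r$ are the zeros of a single determinant. Let $Y$ be an irreducible component of this zero set which contains $Z_0$. Then
$$\dim Y\geq(r+1)^2-(k+1)-1\geq\frac{r(r+1)}2>\frac{r(r-1)}2\geq\dim\big(\cA\cap\cM(U,V)\big).$$
So there is $Z'\in Y$ outside $\cM(U,V)$. For this operator $U+\ran Z'=U'$ or $V+\ran Z'^*=V'$. Lemma \ref{l:polar} gives $Z'^*B=0$ and $BZ'^*=0$. In the first case we get $\ran B\perp\xi$, and in the second $B\eta=0$. Both contradict $\langle\xi,B\eta\rangle=1$.

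{\em Case} (ii) {\em for $r=1$.} Here $\mu(E)\geq k$. Consider
$$\Omega=\{(u,v)\in\bC^n\times\bC^m:\,uv^\rT\in E^\bot\}=\{(u,v):\,u^\rT Av=0\mbox{ for all }A\in\ov E\}.$$
This set is defined by $k$ bilinear equations. Their differentials are dependent at $(u,v)$ only if $Av=0$ and $u^\rT A=0$ for some non-zero $A\in\ov E$. Such points form a set of dimension at most
$$(k-1)+(m-k)+(n-k)<m+n-k.$$
Every component of $\Omega$ has dimension at least $m+n-k$. So it contains a point where the differentials are independent, and its dimension is exactly $m+n-k$. At such a point the map $(u,v)\mapsto P_E(uv^\rT)$ is a submersion, which gives the second assumption of Lemma \ref{l:finish}. Furthermore, the equations define a generically reduced complete intersection. By the unmixedness theorem they generate a radical ideal. A bilinear form vanishing on $\Omega$ is therefore a linear combination of them, that is,
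\begin{equation}\label{e:span}
\mathrm{span}\{uv^\rT:\,(u,v)\in\Omega\}=E^\bot.
\end{equation}
(For $\mu(E)>k$, (\ref{e:span}) is the reflexivity theorem of Meshulam and \v Semrl \cite{MS07}.)

Call an irreducible component $Y$ of $\Omega$ {\em bad} if $B=W(uv^\rT)\neq0$ for some $(u,v)\in Y$. By (\ref{e:span}) and Lemma \ref{l:finish}, it suffices to show that there are no bad components. Suppose that $Y$ is one, and fix such a $B$. Pairs of non-zero vectors are dense in $Y$. Applying Lemma \ref{l:polar} to the closure of the image of $Y$ in $\cM$, we get
\begin{equation}\label{e:bad}
\ov Bv'=0\quad\mbox{and}\quad u'^*B=0\qquad\mbox{for all }(u',v')\in Y.
\end{equation}

Let $R$ be the closure of the projection of $Y$ to $\bC^m$, and let $c$ be its codimension. By (\ref{e:bad}), $c\geq1$. On a dense Zariski open set $R_0\subset R$ the space $\{A\in\ov E:\,Av'=0\}$ has constant dimension $j$. The part of $\Omega$ over $R_0$ is a vector bundle of rank $n-k+j$. Its closure is irreducible and contains $Y$, so it equals $Y$. In particular $R$ determines $Y$, and comparing dimensions gives $j=c$.

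Now let $\Gamma=\{([A],v')\in\bP(\ov E)\times\bC^m:\,Av'=0\}$. Its part over $R_0$ has dimension $(m-c)+(j-1)=m-1$. The fibres of $\Gamma$ over $\bP(\ov E)$ have dimension at most $m-k$. If some element of $\ov E$ had rank greater than $k$, the generic fibre would be smaller, and we would get $\dim\Gamma\leq m-2$. So all non-zero elements of $\ov E$ have rank exactly $k$, and $\Gamma$ is a vector bundle over $\bP(\ov E)$, irreducible of dimension $m-1$. Its part over $R_0$ is then dense, and consequently
\begin{equation}\label{e:R}
R=\bigcup_{0\neq A\in\ov E}\ker A.
\end{equation}
The right hand side depends only on $E$. Hence $Y$ is the only bad component.

If $(u',v')$ lies on any other component, then $\langle u'v'^\rT,B\rangle=\langle W(u'v'^\rT),uv^\rT\rangle=0$. If $(u',v')\in Y$, then $\langle u'v'^\rT,B\rangle=0$ by (\ref{e:bad}). So $B\in E$ by (\ref{e:span}), and $\rank B=k$. By (\ref{e:bad}) and (\ref{e:R}), $\ker A\subset R\subset\ker\ov B$ for each non-zero $A\in\ov E$. Both kernels have dimension $m-k$, so $\ker A=R$ for all such $A$. Thus $Y=\bC^n\times R$, and the second equality in (\ref{e:bad}) gives $B=0$, a contradiction.

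{\em Case} (ii) {\em for arbitrary $r$.} The space $E\otimes1_r\subset\fB(\cK\otimes\bC^r,\cH\otimes\bC^r)$ has dimension $k$, and $\mu(E\otimes1_r)=r\mu(E)\geq k$. By the previous case, some functional exposes $\fC(E\otimes1_r)$ in the corresponding cone of positive maps. Its composition with $\psi\mapsto\psi\otimes\mathrm{id}_r$ is non-negative on $\fP_r$. It vanishes at $\psi\in\fP_r$ exactly when $\psi\otimes\mathrm{id}_r=\sum_i\Ad_{A_i}\otimes\,\mathrm{id}_r$ with $A_i\in E$, that is, when $\psi\in\fC(E)$.

{\em Optimality.} Let $r<\min\{m,n\}$. Let $E$ consist of the upper triangular $(r+1)\times(r+1)$ matrices of trace zero, placed in the upper left corner of $\cM$. Then $\dim E=r(r+3)/2$. The corner of any $Z\in E^\bot$ is lower triangular with constant diagonal, and this constant is $0$ if $\rank Z\leq r$. Hence for the matrix unit $e_{11}$ we have $\Ad_{e_{11}}\in\fC(E)''$, although $e_{11}\notin E$.
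\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dec}]
Put $s=k+l$, and choose bases $A_1,\ldots,A_k$ of $E$ and $B_1,\ldots,B_l$ of $F$. Let $\psi\in\fD(E,F)''$. Thus $\psi$ is positive and
\begin{equation}\label{e:zero}
\langle\xi,\psi(xx^*)\xi\rangle=0\qquad\mbox{whenever }\xi\perp Ex+F\ov x.
\end{equation}
In both cases we will show that
\begin{equation}\label{e:form}
\psi(X)=\sum_{i,j}\alpha_{ij}A_iXA_j^*+\sum_{i,j}\beta_{ij}B_iX^\rT B_j^*
\end{equation}
with uniquely determined positive semidefinite matrices $\alpha$ and $\beta$. This gives both the exposedness and the dimension of $\fD(E,F)$.

{\em Case} (i). For $x,x'\in\bC^m$ put $\Psi(x,x')=\psi(xx'^\rT)$ and
\begin{align*}
M(x,x')&=[A_1x,\ldots,A_kx,B_1x',\ldots,B_lx'],\\
M'(x,x')&=[\ov{A_1}x',\ldots,\ov{A_k}x',\ov{B_1}x,\ldots,\ov{B_l}x]^\rT.
\end{align*}
If $x'=\ov x$, then $M'=M^*$, $\Psi\geq0$, and $\ran\Psi\subset\ran M$ by (\ref{e:zero}). So the block matrices $[M,\Psi]$ and $[M'^\rT,\Psi^\rT]$ have rank at most $s$ for $x'=\ov x$. By the identity principle, applied to their minors, the same holds for all $(x,x')$.

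We have $\rank M(x,x')<s$ only if $Ax+Bx'=0$ for some non-zero pair $(A,B)\in E\times F$. Each such pair defines a subspace of $\bC^{2m}$ of codimension at least $s+1$, and up to scalars the pairs form a space of dimension $s-1$. The same applies to $M'$. Hence $\rank M=\rank M'=s$ outside an algebraic set of codimension at least $2$. Outside this set there is a unique $s\times s$ matrix $H(x,x')$ such that
$$\Psi=MHM'.$$
Local one-sided inverses of $M$ and $M'$ show that $H$ is holomorphic. By the second Riemann extension theorem, $H$ extends holomorphically to $\bC^{2m}$. For non-zero scalars $\lambda,\lambda'$ uniqueness gives
$$\begin{pmatrix}\lambda1_k&0\\0&\lambda'1_l\end{pmatrix}H(\lambda x,\lambda'x')\begin{pmatrix}\lambda'1_k&0\\0&\lambda1_l\end{pmatrix}=\lambda\lambda'H(x,x').$$
Letting $\lambda=\lambda'\to0$ we see that $H$ is constant. Taking $\lambda\neq\lambda'$ we then see that it is block diagonal, $H=\alpha\oplus\beta$. This is (\ref{e:form}). Finally, by the identity principle $M(x,\ov x)$ has rank $s$ for some $x$. At this point $MHM^*\geq0$, so $H\geq0$.

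{\em Case} (ii). Consider on $\Pi$ the $2s$ forms
\begin{equation}\label{e:forms}
f_i=y^\rT A_ix,\qquad f_i'=y'^\rT\ov{A_i}x',\qquad g_j=y^\rT B_jx',\qquad g_j'=y'^\rT\ov{B_j}x.
\end{equation}
Denote them by $h_1,\ldots,h_{2s}$, and their common zero set by $S$. Each of the four variables occurs in exactly $s$ of them. Suppose for a moment that $\ov{A_i},\ov{B_j}$ are replaced by independent matrices $A_i',B_j'$. The corresponding linear systems have no base points. By Bertini's theorem, the differentials of the forms are independent along $S$ for all $(A_i,A_i',B_j,B_j')$ outside the zero set of a non-zero polynomial. This polynomial does not vanish identically for $A_i'=\ov{A_i}$, $B_j'=\ov{B_j}$. Hence the differentials of the forms (\ref{e:forms}) are independent along $S$ for generic $(E,F)$.

Kiem, Kye and Lee \cite{KKL11} proved the following: if two subspaces of $\bC^m\otimes\bC^n$ have codimensions $k$ and $l$ with $k+l<m+n-2$, then there is a non-zero vector $x\otimes y$ in the first such that $\ov x\otimes y$ is in the second. Therefore $S$ contains a point of the form $p_0=(x,\ov x,y,\ov y)$, and Lemma \ref{l:koszul} applies. The set $\widehat S$ of quadruples of non-zero vectors representing points of $S$ is thus a connected complex manifold. It is invariant under the involution $\sigma(x,x',y,y')=(\ov{x'},\ov x,\ov{y'},\ov y)$, which fixes $p_0$.

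Put $Q=y^\rT\psi(xx'^\rT)y'$. The fixed points of $\sigma$ in $\bC^{2m+2n}$ form a real subspace $\Lambda$ which spans the whole space over $\bC$. On $\Lambda$ we have $Q=\langle\ov y,\psi(xx^*)\ov y\rangle\geq0$, with equality on $\widehat S\cap\Lambda$ by (\ref{e:zero}). So $Q$ and all its first partial derivatives vanish on $\widehat S\cap\Lambda$. By the identity principle they vanish on $\widehat S$.

Lemma \ref{l:koszul} with $e=(1,1,1,1)$ gives $Q=\sum_\nu a_\nu h_\nu$, where $a_\nu$ is bilinear in the two variables absent from $h_\nu$. On $\widehat S$ we have $0=dQ=\sum_\nu a_\nu\,dh_\nu$, so every $a_\nu$ vanishes on $S$. By the same lemma, $a_\nu$ is a linear combination of those forms (\ref{e:forms}) which have its multidegree. Hence
$$Q=\sum_{i,j}\alpha_{ij}f_if_j'+\sum_{i,j}\beta_{ij}g_ig_j',$$
which is (\ref{e:form}). On $\Lambda$ we have $f_i'=\ov{f_i}$ and $g_j'=\ov{g_j}$. The independence of the $2s$ differentials at $p_0$ therefore says that
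$$(f_1,\ldots,f_k,g_1,\ldots,g_l):\Lambda\to\bC^s$$
is a real submersion at $p_0$. So its image contains a neighbourhood of $0$. It follows that $\alpha$ and $\beta$ are unique and, since $Q\geq0$ on $\Lambda$, positive semidefinite.

{\em The last assertion.} For fixed non-zero $x$ and $y$, the equations $y^\rT A_ix=0$ and $y^\rT B_j\ov x=0$ define a subspace of real codimension $2s$ in the space $\cM^s$ of tuples $(A_i,B_j)$. The pair $([x],[y])$ runs over a compact manifold of real dimension $2(m+n-2)$. If $s\geq m+n-1$, the union of these subspaces is thus a closed null set. For tuples outside it, the map $\phi=\sum_i\Ad_{A_i}+\sum_j\Ad_{B_j}\circ\rT$ satisfies $q_\phi(Z)>0$ for every $Z$ of rank one. By compactness, $\phi$ is an interior point of $\fP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
Theorem \ref{t:dec} settles the case $k\leq m+n-3$. For $k\geq m+n-1$ it shows that $\fC(E)$ contains an interior point of $\fP$. As $\fC(E)\neq\fP$, it is then not a face. So let $k=m+n-2$, and put
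$$L=E^\bot,\qquad N=\dim L=(m-1)(n-1)+1,\qquad d=\binom{m+n-2}{m-1}.$$
The Segre variety $\Sigma\subset\bP(\cM)$ of rank one operators has dimension $k$ and degree $d$. Hence a generic $\bP(L)$ meets $\Sigma$ transversally in $d$ points $[Z_i]$, where $Z_i=u_iv_i^\rT$.

(i) For these pairs $mn-d\geq2$. So the space $F$ of all $B\in\cM$ with $u_i^*Bv_i=0$ for $i=1,\ldots,d$ has dimension at least $2$. For $B\in F$ we have $\Ad_B\circ\rT\in\fC(E)''$. Suppose that $\fC(E)$ is exposed. Then all these maps are completely positive, so each non-zero $B\in F$ has rank one. If $B=ab^\rT$, then $\Ad_B\circ\rT=\Ad_{ab^*}$, and hence $ab^*\in E$. Thus $\bP(E)\cap\Sigma$ is infinite. This is false for generic $E$, because $k\leq N$.

(ii) We first check that
\begin{equation}\label{e:num}
d\geq(m+1)N-1=(m^2-1)(n-1)+m.
\end{equation}
For $(3,15)$, $(4,8)$ and $(5,6)$ this reads $120\geq115$, $120\geq109$ and $126\geq125$. For $m=n\geq6$ it follows from $\binom{2m-2}{m-1}\geq m^3$, which holds by induction starting from $252\geq216$. When $n$ increases by one, the left side of (\ref{e:num}) is multiplied by $(m+n-1)/n\geq(n+2)/n$, and the right side by at most $n/(n-1)\leq(n+2)/n$. So (\ref{e:num}) holds in all the listed cases.

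We use the general and uniform position theorems \cite[Ch.~III, \S1]{ACGH}. For an irreducible non-degenerate curve in $\bP^N$, they state that any $N$ points of a general hyperplane section are linearly independent, and that the monodromy group of the section is the full symmetric group. Apply them to a general curve section of $\Sigma$. We obtain a dense Zariski open set $\cG$ of $N$-dimensional spaces $L$ with the following properties. Each $\bP(L)$ meets $\Sigma$ transversally in $d$ points, any $N$ of which span it, and the finite covering
$$\widetilde\cG=\{(L,[Z_1],\ldots,[Z_d]):\,L\in\cG,\ \bP(L)\cap\Sigma=\{[Z_1],\ldots,[Z_d]\}\}$$
of $\cG$ is connected. Shrinking $\cG$, we may also assume that each $L\in\cG$ contains an operator of rank $m$.

For $t,t'\in\widetilde\cG$ let $\rho(t,t')$ be the dimension of the span of the tensors
$$Z_i(t)\otimes\ov{v_i(t')}\in L(t)\otimes\bC^m,\qquad i=1,\ldots,d.$$
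We claim that $\rho$ attains the value $mN$. Fix $t$. Suppose that we have chosen $j<mN$ linearly independent tensors $Z_a(t)\otimes\ov{v_b(t)}$, with no index $a$ and no index $b$ repeated. By (\ref{e:num}), at least $N$ indices $a$ and at least $N$ indices $b$ are unused. The unused $Z_a$ span $L$, and so do the unused $Z_b$. As $L$ contains an operator of rank $m$, the unused $v_b$ span $\bC^m$. The tensors formed from unused indices therefore span $L\otimes\bC^m$, and one of them is independent of those already chosen. After $mN$ steps, extend the assignment $a\mapsto b$ to a permutation, and let $t'$ be the corresponding reordering of $t$. Then $\rho(t,t')=mN$.

The condition $\rho(t,t')<mN$ is given locally by the vanishing of minors which are holomorphic in $t$ and antiholomorphic in $t'$. It defines a proper analytic subset of the product of $\widetilde\cG$ with its conjugate manifold. This product is connected, so the subset is nowhere dense. By the identity principle, near each point of the diagonal some minor restricts to a non-zero real analytic function on the diagonal. Hence $\rho(t,t)=mN$ outside a closed null set. In other words, for generic $E$ the tensors $Z_i\otimes\ov{v_i}$ span $L\otimes\bC^m$.

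Take such an $E$ and let $\psi\in\fC(E)''$. Lemma \ref{l:polar} for $Y=\{Z_i\}$ gives $W_\psi(Z_i)\ov{v_i}=0$. So the linear map $Z\otimes w\mapsto W_\psi(Z)w$ vanishes on $L\otimes\bC^m$, that is, $W_\psi$ vanishes on $E^\bot$. By transversality, the restriction of $P_E$ to the manifold of rank one operators is a submersion at $Z_1$. Lemma \ref{l:finish} now gives $\psi\in\fC(E)$.
\end{proof}

\end{document}
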